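\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fd}{\mathfrak{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp exponents in refined Strichartz estimates]{Sharp exponents in refined mass-critical Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mass-critical Strichartz norm of a normalized Schr\"odinger solution is controlled by the power $\theta$ of its largest wavepacket coefficient for every $\theta<\frac1{d+2}$, and for no $\theta>\frac1{d+2}$. This range appears to be new even for the free equation. We obtain it for time-dependent potentials with bounded Hessian and for uniform magnetic fields. For pseudodifferential symbols with $a_{\xi\xi}$ near the identity, the argument removes the bilinear hypothesis from a theorem of Jao. In one dimension we also prove the endpoint $\theta=\frac13$ for scalar potentials. The endpoint in higher dimensions is left open.
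\end{abstract}
\maketitle

\section{Introduction}

This article determines how large a bubble must be present in a linear Schr\"odinger solution with nontrivial Strichartz norm. Put $p=\frac{2(d+2)}d$. Solutions of $i\partial_tu=-\frac12\Delta u$ with $u(0)=f$ obey $\|u\|_{L^p_{t,x}}\lesssim\|f\|_{L^2}$, and this inequality is invariant under translations, Galilei boosts and scaling. To measure concentration along these symmetries, let $\psi$ be the $L^2$-normalized Gaussian and set, for $z=(x,\xi)$,
\[
\pi(z)f(y)=e^{i\langle y-x,\xi\rangle}f(y-x),\qquad S_\lambda f(y)=\lambda^{-d/2}f(y/\lambda),
\]
\[
\|u\|_X=\sup_{0<\lambda\le1,\ |t|\le1,\ z\in\R^{2d}}|\langle u(t),S_\lambda\pi(z)\psi\rangle|.
\]
A \emph{refined Strichartz estimate} is a bound
\begin{equation}\label{e:main}
\|u\|_{L^p([-1,1]\times\R^d)}\lesssim\|u\|_X^\theta\,\|f\|_{L^2}^{1-\theta}.
\end{equation}
Such bounds generate the profile decompositions used for the mass-critical NLS, and they become stronger as $\theta$ increases.

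For the free equation, refinements of this kind go back to \cite{MVV,MV,CK,BV}. The argument in the notes of Killip and Visan \cite{KV} leads to $\theta=\frac1{(d+1)(d+2)}$. Wang and Zhang \cite{WZ} studied related bounds for $d=1$, in terms of the largest packet of a single scale.

For variable coefficients, Jao, Killip and Visan \cite{JKV} proved \eqref{e:main} with some $\theta>0$ for a class of subquadratic potentials on the line. In all dimensions, Jao \cite[Theorem 1.3]{Jao} proved it with some $\theta>0$, conditionally on a bilinear restriction estimate. He verified that estimate for smooth subquadratic potentials and uniform magnetic fields. Schippa and Tataru \cite{ST} have since established bilinear estimates for a wide class of rough Hamiltonian flows. We do not use bilinear restriction theory here.

\subsection{The setup}
Consider
\[
i\partial_tu=a^w(t,x,D)u,\qquad u(0)=f,\qquad a=\tfrac12|\xi|^2+b(t,x,\xi).
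\]
We always take $b$ real and measurable, with $|b(t,z)|\le C(t)\langle z\rangle^2$ for a locally integrable $C(t)$. Write $\delta_h^2b(z)=b(z+h)+b(z-h)-2b(z)$ for $h=(h_x,h_\xi)$, and fix $\sigma=2-\frac1{d+2}$. Our hypothesis is
\begin{equation}\label{e:H}
\|(\delta_h^2b(t))^w\|_{L^2\to L^2}\le\kappa|h|^2+M(|h_x|^2+|h|^\sigma)\quad\text{for all }t,h.
\end{equation}
As we check in Section \ref{s:examples}, it covers the following symbols.
\begin{itemize}
\item[(a)] $a=\frac12|\xi-\mathbf A(t,x)|^2+V(t,x)$, where $\partial_x^2V$ is bounded and $\mathbf A$ is affine in $x$ with bounded coefficients. Here $\kappa>0$ is arbitrary.
\item[(b)] The same, plus a symbol whose $z$-derivatives of all orders $\ge1$ are bounded. Again $\kappa>0$ is arbitrary.
\item[(c)] Any $a$ whose $z$-derivatives of all orders $\ge2$ are bounded and with $|a_{\xi\xi}-I|\le\kappa_1$, where $\kappa_1>0$. These are the elliptic symbols of \cite{Jao}. Here $\kappa=C_d\kappa_1$.
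\end{itemize}
Some ellipticity is necessary, as \eqref{e:main} fails for $a=\xi_1\xi_2$; see \cite{RV}.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $0<\theta<\frac1{d+2}$. There is $\kappa=\kappa(d,\theta)>0$ such that \eqref{e:main} holds for every symbol satisfying \eqref{e:H}, with a constant depending only on $d,\theta,M$.
\end{theorem}

In cases (a) and (b) we thus obtain every $\theta<\frac1{d+2}$. This range cannot be enlarged beyond its endpoint.

\begin{theorem}\label{t:sharp}
If a symbol satisfies \eqref{e:H} for some $\kappa$ and $M$, then \eqref{e:main} fails for every $\theta>\frac1{d+2}$.
\end{theorem}

\begin{theorem}\label{t:1d}
If $d=1$ and $a=\frac12\xi^2+V(t,x)$ with $\partial_x^2V\in L^\infty$, then \eqref{e:main} holds with $\theta=\frac13$.
\end{theorem}

For the free equation, rescaling makes Theorems \ref{t:main} and \ref{t:1d} global in time, with the supremum over all $t\in\R$ and $\lambda>0$. We have not been able to decide whether $\theta=\frac1{d+2}$ is admissible when $d\ge2$, even for $b=0$.

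\subsection{The main ideas}
By duality we must estimate the operator $\Gamma_w$ defined by
\[
\langle\Gamma_wf,f\rangle=\iint w|u|^2\,dx\,dt,\qquad w\ge0,\quad\|w\|_{L^{(d+2)/2}}\le1.
\]
For the free flow, $\Gamma_w$ lies in the Schatten class of order $d+2$ \cite{FLLS}. We prove a version of this fact that sees wavepackets. Up to a factor $A^{-\eps}$, the operator $\Gamma_w$ is at most $A$ times the identity plus a superposition of projections onto wavepackets, of total mass $A^{-d-1}$.

The starting point is the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{GIOW}, in the weighted form found by Carbery, Iliopoulou and Wang \cite{CIW}. It moves a weight on short tubes to a weight on longer tubes. We derive the version we need from \cite{BD}, and pass to variable coefficients a bounded range of scales at a time, as in \cite{PS,BHS}.

The new step is to truncate the weight at height $A$ at every scale. The truncation costs something only on tubes that are heavy at two separated times, and there are few of those. This is a form of Wolff's two-ends argument \cite{Wolff}, which Wang and Wu \cite{WW} have combined with refined decoupling. The usual form discards packets from $u$, which need not preserve the bound on $\|u\|_X$. We therefore modify only the weight.

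The iteration loses a small power of the number of frequencies involved. We remove this loss by selecting time intervals through fractional integration, in the spirit of \cite{JKV}, and by Tao's decomposition into sparse clusters \cite{Tao}.

\subsection{An application to profile decompositions}
Let $U(t,s)$ be the propagator, and write $U(t)=U(t,0)$.

\begin{corollary}
In the setting of Theorem \ref{t:main}, for every $f$ and $n\ge1$ there is a linear combination $g$ of at most $n$ functions $U(0,t)S_\lambda\pi(z)\psi$ such that
\[
\|U(t)(f-g)\|_{L^p([-1,1]\times\R^d)}\lesssim n^{-\theta/2}\|f\|_{L^2}.
\]
\end{corollary}
\begin{proof}
Repeatedly subtract from $f$ its projection onto a packet that attains half of the current $X$ norm. By Pythagoras, one of the first $n$ remainders has $X$ norm at most $2n^{-1/2}\|f\|_{L^2}$. Apply \eqref{e:main} to it.
\end{proof}

\section{Preliminaries}

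\subsection{Notation and rescaling}
Put $m=\frac{d+2}2$, so that $\frac1m+\frac2p=1$. Also put
\[
\omega(y)=\langle y\rangle^{-d-2},\qquad\sigma_0=2-\tfrac2{d+2},\qquad\text{so that}\quad 1\le\tfrac{2d}{d+1}<\sigma_0<\sigma .
\]
An unadorned $\|\cdot\|$ is the $L^2$ norm or the operator norm on $L^2$. Operator inequalities are meant for quadratic forms. A Schwartz function $\phi$ is a superposition of the $\pi(z)\psi$ with integrable coefficients. Hence, with a constant depending on a Schwartz seminorm of $\phi$,
\begin{equation}\label{e:window}
|\langle u(t),S_\lambda\pi(z)\phi\rangle|\lesssim\|u\|_X\qquad(|t|\le1,\ \lambda\le1).
\end{equation}

For $J=[t_J,t_J+\lambda^2]$ with $\lambda\le1$, \emph{rescaling to $J$} replaces $u$, $b$ and a weight $w$ by
\[
S_\lambda^{-1}u(t_J+\lambda^2t),\qquad\lambda^2b(t_J+\lambda^2t,\lambda x,\xi/\lambda),\qquad\lambda^2w(t_J+\lambda^2t,\lambda x).
\]
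It preserves $\iint w|u|^2$ and pushes forward the measure $w^m\,dx\,dt$. Let $\cB_\eta$ be the class of $b$ with
\[
\|(\delta_h^2b(t))^w\|\le\eta(|h|^\sigma+|h|^2).
\]
Rescaling preserves $\cB_\eta$. A symbol satisfying \eqref{e:H} lies in $\cB_{\kappa+M}$, and rescaling takes it into $\cB_{2\kappa}$ once $\lambda$ is small in terms of $\kappa$ and $M$. So it suffices to prove Theorem \ref{t:main} on $[0,1]$, for $b\in\cB_\eta$ with $\eta=\eta(d,\theta)$.

In the rest of this section $b\in\cB_\eta$ and times lie in $[-t_*,t_*]$. Constants may depend on $t_*$ and on an upper bound for $\eta$.

\subsection{Classical flow estimates}
Following the treatment of rough coefficients in \cite{Smith}, we smooth the symbol at the wavepacket scale. We use that $\int q\Psi=(2\pi)^d\operatorname{tr}(q^w\Psi^w)$, which gives
\begin{equation}\label{e:trace}
\Bigl|\int q\Psi\,dz\Bigr|\lesssim\|q^w\|
\end{equation}
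uniformly over translates of a bounded set of Schwartz functions $\Psi$.

Take a real even $\beta\in\mathcal S(\R^{2d})$ whose Fourier multiplier equals $1$ on the unit ball and is supported in the ball of radius $2$. Let $\beta_r=r^{2d}\beta(r\,\cdot)$, and split
\[
b=b_0+e,\qquad b_0=b*\beta,\qquad e=\sum_{r=2,4,\dots}b_r,\qquad b_r=b*(\beta_r-\beta_{r/2}).
\]
If $k$ is even with mean zero, then $b*k=\frac12\int\delta_h^2b\,k(h)\,dh$. Thus $\|b_r^w\|\lesssim\eta r^{-\sigma}$, and $\|(\partial^\alpha b_0)^w\|\lesssim\eta$ for $|\alpha|=2$. Since $\partial^\alpha b_0=\partial^\alpha b_0*\beta_2$, the bound \eqref{e:trace} yields
\[
|\partial^\alpha b_0|\le C_\alpha\eta\qquad(|\alpha|\ge2).
\]

Let $z^t=(x^t,\xi^t)$ be the Hamiltonian flow of $a_0=\frac12|\xi|^2+b_0$, with $z^0=z$. It preserves measure and is bi-Lipschitz. By Gronwall's inequality, $\partial z^t/\partial z^s$ differs from its free value by $O(\eta|t-s|)$. In particular $\partial x^t/\partial\xi^s=(t-s)(I+O(\eta))$. For $\eta$ small in terms of $t_*$, a change of variables gives
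\begin{equation}\label{e:twist}
\int|g(x^s)g'(x^t)|\,dz\lesssim|t-s|^{-d}\|g\|_{L^1}\|g'\|_{L^1}.
\end{equation}

\subsection{Wavepackets}
Let $U_0$ be the propagator of $a_0$. We use two results of Koch and Tataru \cite[Section 4]{KT}; see also \cite[Lemmas 1.1 and 2.4]{Jao}. First, for each bicharacteristic $z_0^t$ we have, up to a unimodular scalar,
\begin{equation}\label{e:galilei}
U_0(t,s)\pi(z_0^s)=\pi(z_0^t)U_0^{z_0}(t,s).
\end{equation}
Here $U_0^{z_0}$ is the propagator of the symbol $a_0(t,z_0^t+z)$ minus its first order Taylor polynomial at $z=0$. Second, $U_0^{z_0}(t,s)$ is continuous on Schwartz space, uniformly in $z_0,t,s$. As $e^w$ is bounded, $U$ is obtained from $U_0$ by the Dyson series.

Fix a real even $\varphi\in\mathcal S(\R^d)$ with $\hat\varphi$ supported in the unit ball and $\|\varphi\|=(2\pi)^{-d/2}$. Put $\varphi_z=\pi(z)\varphi$. The transforms
\[
Tf(z)=\langle f,\varphi_z\rangle,\qquad T_tf(z)=Tf(z^t)
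\]
are isometries into $L^2(\R^{2d})$.

An operator $B$ on $L^2(\R^{2d})$ has \emph{range} $r$ if $1_EB1_F=0$ whenever $\operatorname{dist}(E,F)>r$. Define
\[
\|B\|_\cL=\inf\Bigl\{\sum_i(1+r_i)^{\sigma_0}\|B^{(i)}\|:\ B=\sum_iB^{(i)},\ B^{(i)}\text{ has range }r_i\Bigr\}.
\]
This norm is submultiplicative, and conjugation by the flow changes it by a bounded factor. It is finite for kernels that decay rapidly away from the diagonal.

\begin{lemma}\label{l:algebra}
We have $\|T_tU(t,s)T_s^*\|_\cL\lesssim1$ and $\|T_t(U-U_0)(t,s)T_s^*\|_\cL\lesssim\eta$.
\end{lemma}
\begin{proof}
By \eqref{e:galilei}, the kernel of $T_tU_0(t,s)T_s^*$ is $O(\langle z-z'\rangle^{-n})$ for every $n$.

The kernel of $Tb_r^wT^*$ is $\int b_r\mathcal W$, where $\mathcal W$ is the Wigner transform of the pair $\varphi_z,\varphi_{z'}$. Up to a phase, $\mathcal W$ is a fixed Schwartz function, translated and then modulated by a frequency of length $|z-z'|$. We may replace $\mathcal W$ by $\mathcal W*\beta_{2r}$. For $|z-z'|\ge8r$, this is a translate of a function whose Schwartz seminorms are $O(|z-z'|^{-n})$. By \eqref{e:trace}, the kernel there is $O(\eta r^{-\sigma}|z-z'|^{-n})$. The rest of the operator has range $8r$ and norm $O(\eta r^{-\sigma})$.

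Summing $\eta r^{\sigma_0-\sigma}$ over $r$ gives $\|T_te^wT_t^*\|_\cL\lesssim\eta$. These decompositions are measurable in time. Now insert $T_t^*T_t=I$ between the factors of the Dyson series and sum.
\end{proof}

Call $W\ge0$ \emph{tempered} if $W(z)\lesssim\langle z-z'\rangle^2W(z')$. For such $W$,
\begin{equation}\label{e:weighted}
\int W|Bc|^2\lesssim\|B\|_\cL^2\int W|c|^2.
\end{equation}
For an operator of range $r$, this follows by tiling with cubes of side $1+r$, since $\sigma_0\ge1$. The general case follows by summing.

Taking $W=\langle\,\cdot-z\rangle^2$ and using the marginals of $|Tg|^2$, we obtain, with $y$ the space variable,
\begin{equation}\label{e:moments}
\|(y-x^t)U(t)g\|+\|(D-\xi^t)U(t)g\|\lesssim\|g\|+\|(y-x)g\|+\|(D-\xi)g\|.
\end{equation}

\begin{lemma}\label{l:disp}
Let $\eta$ be small, $q\in\{m,m-\frac12\}$, and $s,t\in[0,1]$. For weights $v,v'\ge0$ on $\R^d$,
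\[
\|v^{1/2}U(t,s)v'^{1/2}\|\lesssim|t-s|^{-d/(2q)}\|v\|_{L^q}^{1/2}\|v'\|_{L^q}^{1/2}.
\]
\end{lemma}
\begin{proof}
By rescaling and taking adjoints, assume $s=0$ and $t=1$. Then $(x^0,x^1)$ are bi-Lipschitz coordinates on phase space. Let $B$ have range $r$, and tile by cubes $Q=Q_0\times Q_1$ of side $1+r$ in these coordinates. Minkowski's inequality gives
\[
\|T_0g\|_{L^2(Q)}\lesssim(1+r)^{d/2}\int|g(y)|\langle\operatorname{dist}(y,Q_0)\rangle^{-d-1}dy,
\]
and the same bound for $T_1g'$ with $Q_1$. Summing over nearby pairs of cubes, we find
\[
\|T_1^*BT_0\|_{L^1\to L^\infty}\lesssim(1+r)^d\|B\|.
\]
Interpolation with the $L^2$ bound, followed by H\"older's inequality, gives the claim for $T_1^*BT_0$ with constant $(1+r)^{d/q}\|B\|$. Since $d/q<\sigma_0$, Lemma \ref{l:algebra} lets us sum.
\end{proof}

\section{Passing between two length scales}

Let $K$ be an integer, let $b\in\cB_\eta$ on $[0,K^2]$, and let $\nu$ be a finite measure on $[0,K^2)\times\R^d$. For integers $0\le j<K^2$, define
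\[
\nu_j(z)=\int_{[j,j+1)\times\R^d}\omega(y-x^t)\,d\nu(t,y),\qquad
\nu_*(z)=\int\omega\Bigl(\frac{y-x^t}K\Bigr)d\nu(t,y).
\]
Then $\nu_j\le\nu_*$, and both $\nu_j^{1/m}$ and $\nu_*^{1/m}$ are tempered with constants depending on $K$. Put
\[
\varphi_z^K=\pi(z)S_K\varphi,\qquad T^Kf(z)=\langle f,\varphi_z^K\rangle,\qquad B_j=T_jU(j)(T^K)^*.
\]
Each $B_j$ is a contraction, and $\|B_j\|_\cL\le C_K$ by Lemma \ref{l:algebra}.

\begin{proposition}\label{p:dec}
For each $\eps>0$ there are arbitrarily large $K$ such that, for $\eta\le\eta(K)$,
\begin{equation}\label{e:dec}
\sum_j\int\nu_j^{1/m}|B_jc|^2\,dz\le K^\eps\int\nu_*^{1/m}|c|^2\,dz.
\end{equation}
\end{proposition}

\subsection{The free flow}
We use the decoupling theorem of Bourgain and Demeter \cite{BD}. Tile $[0,1]^d$ by cubes $\tau$ of side $1/L$. If $F_\tau$ has spacetime Fourier support in $\{(s,\xi):\xi\in C\tau,\ |s+\frac12|\xi|^2|\le CL^{-2}\}$, then
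\begin{equation}\label{e:BD}
\Bigl\|\sum F_\tau\Bigr\|_{L^p}^2\le C_\eps L^\eps\sum\|F_\tau\|_{L^p}^2.
\end{equation}
The same holds in $L^p$ with any translate of the weight $(1+L^{-2}|(t,y)|)^{-n}$. To see this, multiply by a function comparable to the $p$th root of the weight and with Fourier support in a ball of radius $L^{-2}$.

\begin{proof}[Proof of Proposition \ref{p:dec} for $b=0$]
Let $K=L^k$ with $L$ an integer. The slice of $B_jc$ at a fixed frequency $\xi'$ involves $c$ only on $|\xi-\xi'|\le2$. So it suffices to bound each slice and then integrate in $\xi'$. By Galilei invariance, take $\xi'=0$ and $c$ supported in $|\xi|\le2$.

Choose a Schwartz $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\hat\chi$ supported in $[-1,1]$. For an $L$-adic cube $\tau$ of side $L^{-i}$, $0\le i\le k$, with center $\xi_\tau$, put
\[
F_\tau(t)=\chi(t/K^2)\;\varphi*e^{it\Delta/2}\int_{\xi\in\tau}c(z)\varphi_z^K\,dz,\qquad
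\varrho_\tau(t,y)=1+\frac{|t|}{L^{2i}}+\frac{|y-t\xi_\tau|}{L^{i+1}}.
\]
Let $v_i=L^{2i+d(i+1)}$, which is comparable to the volume of $\{\varrho_\tau\le2\}$. With $n=n(d)$ large, define
\[
\Sigma_i=v_i^{-1}\sum_{\tau\text{ of side }L^{-i}}\iint(|F_\tau|^p*\varrho_\tau^{-n})^{2/p}\,(\nu*\varrho_\tau^{-d-2})^{1/m}\,dy\,dt.
\]

\emph{The first scale.} There are $O(1)$ nonzero $F_\tau$ with $i=0$, and they have bounded Fourier support. Thus for $t\in[j,j+1]$,
\[
|B_jc(y,0)|\lesssim\sum_\tau(|F_\tau|^p*\varrho_\tau^{-n})^{1/p}(t,y),\qquad\nu_j(y,0)\lesssim\nu*\varrho_\tau^{-d-2}(t,y).
\]
So the slice of the left side of \eqref{e:dec} is at most $C_L\Sigma_0$.

\emph{One step.} The functions $\varrho_{\tau'}$, for the children $\tau'$ of $\tau$, are all comparable to
\[
\varrho^+=1+L^{-2i-2}|t|+L^{-i-2}|y-t\xi_\tau|.
\]
Let $\Box=\{\varrho^+\le2\}$. Since $\varrho_\tau\ge L(\varrho^+-1)$ and $|\Box|\sim v_{i+1}=L^{d+2}v_i$, we have
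\[
\varrho_\tau^{-n'}*1_\Box\lesssim v_i(\varrho^+)^{-n'}\qquad(n'\ge d+2).
\]
Average the integrand of $\Sigma_i$ over translates of $\Box$ and apply H\"older's inequality. This gives
\[
\Sigma_i\lesssim v_{i+1}^{-1}\sum_\tau\iint(|F_\tau|^p*(\varrho^+)^{-n})^{2/p}(\nu*(\varrho^+)^{-d-2})^{1/m}.
\]
After the parabolic rescaling that takes $\tau$ to a unit cube, the weighted form of \eqref{e:BD} applies to the first factor. Hence $\Sigma_i\le C_\eps L^\eps\Sigma_{i+1}$.

\emph{The last scale.} Let $\tau$ have side $1/K$. For $z=(x,\xi)$ with $\xi\in\tau$, write
\[
\rho_z(t,y)=1+K^{-2}|t|+K^{-1}|y-x-t\xi_\tau|.
\]
The contribution of $\varphi_z^K$ to $F_\tau$ is $O(K^{-d/2}\rho_z^{-n'})$ for every $n'$. Cauchy--Schwarz and Minkowski's inequality give
\[
(|F_\tau|^p*\varrho_\tau^{-n})^{2/p}\le C_L\int_{\xi\in\tau}\rho_z^{-2n/p}|c(z)|^2\,dz.
\]
Also $(\nu*\varrho_\tau^{-d-2})^{1/m}\le C_L\rho_z^2\,\nu_*(z)^{1/m}$ for each such $z$. If $2n/p>d+3$, integrating in $(t,y)$ yields $\Sigma_k\le C_L\int\nu_*^{1/m}|c|^2$.

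The total constant is $C_L(C_\eps L^\eps)^k$. This is at most $K^{3\eps}$ if we choose first $L$ and then $k$ large. Rename $\eps$.
\end{proof}

\subsection{General symbols}
\begin{proof}[Proof of Proposition \ref{p:dec}]
Fix $K$ as in the free case. Factors depending only on $d$ can be absorbed by enlarging $\eps$ and $K$. By Lemma \ref{l:algebra}, \eqref{e:weighted} and $\nu_j\le\nu_*$, replacing $U$ by $U_0$ produces an error at most $C_K\eta^2\int\nu_*^{1/m}|c|^2$. The kernel of $B_j$ is then at most $C_{K,n}\langle z-z'\rangle^{-n}$.

Tile phase space by cubes $Q$ of side $\Lambda$. Then
\[
\Bigl\|B_j-\sum_Q1_{3Q}B_j1_Q\Bigr\|_\cL\le C_K/\Lambda,
\]
which is negligible for a suitable $\Lambda=\Lambda(K)$. The cubes $3Q$ have bounded overlap, so it suffices to treat one block $1_{3Q}B_j1_Q$.

Apply \eqref{e:galilei} at the center of $Q$, and translate $\nu$ along the corresponding path. We may then assume that $Q$ is centered at $0$ and that $b_0(t,0)=\nabla b_0(t,0)=0$. The phases introduced depend only on the input variable or only on the output variables, so they are harmless.

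On $3Q$ the flow is now within $C_K\eta\le1$ of the free flow. Hence $\nu_j$ and $\nu_*$ are comparable there to their free versions, with constants depending only on $d$. By Duhamel's formula,
\[
\|(U_0(j,0)-e^{ij\Delta/2})\varphi_z^K\|\le C_K\eta\qquad(z\in Q).
\]
So the kernel of the block is within $C_K\eta$ of the free kernel. Finally $\nu_j(z')\le C_K\nu_*(z)$ on $3Q\times Q$. For small $\eta$, the claim follows from the free case.
\end{proof}

\subsection{Truncating the weights}
\begin{proposition}\label{p:clip}
In the setting of Proposition \ref{p:dec}, let $0<A<\infty$. There is a set $E\subset\R^{2d}$, independent of $c$, with $|E|\le C_KA^{-2m}\nu(\R^{1+d})^2$ and
\[
\sum_j\int\min(\nu_j^{1/m},A)|B_jc|^2\le15K^\eps\int\min(\nu_*^{1/m},A)|c|^2+3K^2A\int_E|c|^2.
\]
\end{proposition}
\begin{proof}
For a small $\mu=\mu(K)$, let
\[
\mathcal J(z)=\{j:\nu_j(z)>\mu A^m\},\qquad E=\{z:\#\mathcal J(z)\ge3\}.
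\]
If $z\in E$, then $\mathcal J(z)$ contains two nonadjacent indices. By \eqref{e:twist},
\[
|E|\le(\mu A^m)^{-2}\sum_{|j-j'|\ge2}\int\nu_j\nu_{j'}\,dz\le C_KA^{-2m}\nu(\R^{1+d})^2.
\]

Split $c=c_1+c_2+c_3$, with the pieces supported respectively on $E$, on $E^c\cap\{\nu_*\le A^m\}$, and on the remaining set. The piece $c_1$ contributes at most $K^2A\|c_1\|^2$. For $c_2$ we use \eqref{e:dec}.

For $c_3$ and each $j$, split once more according to whether $j\in\mathcal J(z)$. Use that $B_j$ is a contraction on the first part, and \eqref{e:weighted} on the second. Since $\#\mathcal J(z)\le2$ outside $E$, the contribution of $c_3$ is at most
\[
2\sum_j\Bigl(A\int_{j\in\mathcal J(z)}|c_3|^2+C_K\int_{j\notin\mathcal J(z)}\nu_j^{1/m}|c_3|^2\Bigr)\le(4+C_K'\mu^{1/m})A\|c_3\|^2.
\]
This is at most $5A\|c_3\|^2$ for small $\mu$, and $\min(\nu_*^{1/m},A)=A$ on the support of $c_3$. Combining the three pieces costs a factor $3$.
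\end{proof}

\section{Bounded weights}

In this section and the next, $b\in\cB_\eta$ on $[0,1]$, and weights live on $[0,1]\times\R^d$. Each statement holds for $\eta$ small in terms of $d$ and $\eps$, with constants depending on $d$ and $\eps$.

A \emph{packet operator} is an operator $R$ given by
\[
\langle Rf,f\rangle=\int|\langle U(t)f,S_\lambda\varphi_z\rangle|^2\,d\mu(t,\lambda,z),
\]
where $\mu$ is a finite positive measure on the parameters with $[t,t+\lambda^2]\subset[0,1]$. Its \emph{mass} is the total mass of $\mu$, and its \emph{scales} are the values of $\lambda$ that occur.

Given $w\ge0$, put $\nu=w^m\,dy\,dt$ and
\[
\widetilde w_N=\bigl(w^m*_yN^d\omega(N\cdot)\bigr)^{1/m}.
\]
Let $P_N$ and $P_{\le N}$ be the Littlewood--Paley projections in $y$. H\"older's inequality gives $|P_Nw|+|P_{\le N}w|\lesssim\widetilde w_N$.

For an interval $J$ of length $\lambda^2$, let $T_Jf=TS_\lambda^{-1}U(t_J)f$. Define
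\[
\nu_J(z)=\int_{[0,1]\times\R^d}\omega(y-x^t)\,d\nu
\]
using the measure and the flow obtained after rescaling to $J$.

\begin{lemma}\label{l:iterate}
Let $N\ge1$ and $N^{-2}\|w\|_{L^\infty}\le A\le\infty$, with $A>0$. Then
\[
\Gamma_{\widetilde w_N}\le CN^\eps\,T^*\min(\nu_{[0,1]}^{1/m},A)\,T+R,
\]
where $R$ is a packet operator with scales $\gtrsim1/N$ and mass $\lesssim N^\eps A^{-d-1}\|w\|_{L^m}^{d+2}$. If $A=\infty$, then $R=0$.
\end{lemma}
\begin{proof}
Take $K$ from Proposition \ref{p:dec} and $k$ with $N\le K^k<KN$. Tile $[0,1]$ by intervals $J$ of length $K^{-2k}$, and rescale to one of them. Then $\widetilde w_N$ is bounded by a multiple of $v=(w^m*_y\omega)^{1/m}$. For each $t$, the function $z\mapsto v(t,x^t)$ is tempered. By \eqref{e:weighted},
\[
\int v|u(t)|^2dy\lesssim\int v(t,x^t)|T_tu(t)|^2dz\lesssim\int v(t,x^t)|Tu(0)|^2dz.
\]
Moreover $\int_0^1v(t,x^t)\,dt\le\nu_J(z)^{1/m}\lesssim A$. Therefore
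\begin{equation}\label{e:start}
\langle\Gamma_{\widetilde w_N}f,f\rangle\lesssim\sum_{|J|=K^{-2k}}\int\min(\nu_J^{1/m},A)|T_Jf|^2.
\end{equation}

Next let $I$ be an interval with $K^2$ children $J$, and use units in which the children have length $1$. Apply Proposition \ref{p:clip} with $c=T^Ku(t_I)$, or Proposition \ref{p:dec} if $A=\infty$. After measure-preserving changes of variables, $B_jc$, $\nu_j$ and $c$ become $T_Jf$, $\nu_J$ and $T_If$.

The weight $\nu_*$ becomes a weight comparable to $\nu_I$. These two differ only in the scale at which $b$ was smoothed. Indeed, write the splitting of $b$ at the scale of $I$, in the present units, as $\tilde b_0+\tilde e$. Then $|\partial^2\tilde b_0|\lesssim\eta$ and $\|\tilde e^w\|\lesssim\eta$. By \eqref{e:trace},
\[
|\nabla(b*\beta-\tilde b_0)|\le|\nabla(\tilde b_0*\beta-\tilde b_0)|+|\nabla(\tilde e*\beta)|\lesssim\eta.
\]
So the two flows stay within $C_K\eta\le1$ of each other.

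For large $K$ we conclude that
\[
\sum_{J\subset I}\int\min(\nu_J^{1/m},A)|T_Jf|^2\le K^{2\eps}\int\min(\nu_I^{1/m},A)|T_If|^2+3K^2A\int_{E_I}|T_If|^2,
\]
where $|E_I|\lesssim A^{-d-2}\nu(I\times\R^d)^2$. Starting from \eqref{e:start}, apply this $k$ times. At each scale, $\sum_I\nu(I\times\R^d)^2\le\|w\|_{L^m}^{d+2}$. The last terms therefore form the required packet operator, after renaming $\eps$.
\end{proof}

The next lemma shows that high frequencies of a bounded weight are negligible. Let $\delta=\frac1{12(d+2)^2}$.

\begin{lemma}\label{l:high}
If $0\le w\le1$ and $\|w\|_{L^m}\le1$, then $\|\Gamma_{P_Nw}\|\lesssim N^{-\delta}$ for $N\ge1$.
\end{lemma}
\begin{proof}
Write $\nu_{[0,1]}(z)=\int_0^1h(t,z)\,dt$, where $h(t,z)=(w(t)^m*\omega)(x^t)\lesssim1$. Let
\[
E=\{\nu_{[0,1]}>\mu\},\qquad\mu=N^{-1/(6(d+2))}.
\]
For $z\in E$, the pairs with $|t-s|\gtrsim\mu$ carry at least half of $\iint h(t,z)h(s,z)\,dt\,ds$. So \eqref{e:twist} gives $\mu^2|E|\lesssim\mu^{-d}$, that is, $|E|\lesssim N^{1/6}$.

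Let $\|f\|=1$, and put $f_1=T^*(1_ETf)$ and $f_2=f-f_1$. Apply Lemma \ref{l:iterate} with $A=\infty$ and $\eps=\delta$, and then \eqref{e:weighted} to $TT^*$. We get
\[
\langle\Gamma_{\widetilde w_N}f_1,f_1\rangle\lesssim N^\delta,\qquad
\langle\Gamma_{\widetilde w_N}f_2,f_2\rangle\lesssim N^\delta\mu^{1/m}=N^{-3\delta}.
\]
By Cauchy--Schwarz, the terms of $\langle\Gamma_{P_Nw}f,f\rangle$ that involve $f_2$ are $O(N^{-\delta})$. The remaining term is at most $|E|\sup_{z,z'}|\langle\Gamma_{P_Nw}\varphi_z,\varphi_{z'}\rangle|$. It suffices to show that this supremum is $O(N^{-1/3})$.

Let $\phi=U(t)\varphi_z$, $\phi'=U(t)\varphi_{z'}$ and $r=\langle z-z'\rangle$. By \eqref{e:moments},
\[
\|\nabla(\phi\overline{\phi'})\|_{L^1_y}\lesssim r,\qquad\|\phi\phi'\|_{L^1_y}\lesssim\langle x^t-x'^t\rangle^{-1}.
\]
Since $P_Nw$ is $N^{-1}$ times the divergence of a bounded vector field, the first estimate gives the bound $r/N$.

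Now let $r$ be large. If $|\xi-\xi'|\ge|z-z'|/4$, then one component of $x^t-x'^t$ increases at rate $\gtrsim r$. Otherwise $|x^t-x'^t|\gtrsim r$ throughout. In both cases, the second estimate gives the bound $r^{-1/2}$ after integration in time. Finally, $\min(r/N,r^{-1/2})\le N^{-1/3}$.
\end{proof}

\begin{proposition}\label{p:bounded}
Let $0<A\le1\le H$, $0\le w\le H$ and $\|w\|_{L^m}\le1$. Then
\[
\Gamma_w\le C(H/A)^\eps A+R,
\]
where $R$ is a packet operator with scales $\gtrsim(A/H)^{1/\delta}$ and mass $\lesssim(H/A)^\eps A^{-d-1}\|w\|_{L^m}^{d+2}$.
\end{proposition}
\begin{proof}
Let $N$ be the least power of two with $N\ge(H/A)^{1/\delta}$. Lemma \ref{l:high}, applied to $w/H$, gives $\|\Gamma_{w-P_{\le N}w}\|\lesssim HN^{-\delta}\le A$. For $P_{\le N}w$, use Lemma \ref{l:iterate} with $\eps\delta$ in place of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\begin{proposition}\label{p:operator}
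Let $0<\eps<1$, $w\ge0$, $\|w\|_{L^m}\le1$ and $0<A\le\frac12$. Then $\Gamma_w\le CA^{1-2\eps}+R$, where $R$ is a packet operator of mass $\lesssim A^{-d-1-\eps}$.
\end{proposition}

This implies the theorem. Indeed, by \eqref{e:window} and duality,
\[
\|u\|_{L^p}^2\lesssim A^{1-2\eps}\|f\|^2+A^{-d-1-\eps}\|u\|_X^2.
\]
Taking $A=\frac12(\|u\|_X/\|f\|)^{2/(d+2)}$ gives \eqref{e:main} with $\theta=\frac{1-2\eps}{d+2}$.

In the proof of the proposition, constants $C$ appearing in exponents depend only on $d$.

\subsection{Choosing the time intervals}
Let $\cU_wf=w^{1/2}U(t)f$, so that $\Gamma_w=\cU_w^*\cU_w$. By Lemma \ref{l:disp}, $\|\cU_w\cU_{w'}^*\|$ is controlled by the $L^2(dt)$ operator norm of the kernel
\begin{equation}\label{e:TT}
|t-s|^{-d/(2q)}\|w(t)\|_{L^q}^{1/2}\|w'(s)\|_{L^q}^{1/2}.
\end{equation}
Put $\gamma=\frac d{2m}=1-\frac1m$ and $c=\frac1{8m}$. Let $\mathcal K(E,F)$ be the norm of the kernel $1_E(t)|t-s|^{-\gamma}1_F(s)$. The Hardy--Littlewood--Sobolev and H\"older inequalities give, for either sign,
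\begin{equation}\label{e:HLS}
\mathcal K(E,F)\lesssim|E|^{\frac1{2m}\pm c}|F|^{\frac1{2m}\mp c}.
\end{equation}

Let $h(t)=\|w(t)\|_{L^m}^m$. Put $G_0=\{h\le1\}$ and $G_k=\{2^{k-1}<h\le2^k\}$ for $k\ge1$, so that $|G_k|\le2^{1-k}$. Let $\rho=A^{2/c}$. Call a dyadic interval $I$ of length $2^{-k}$ \emph{dense} if $k=0$ or $|G_k\cap I|>\rho|I|$. Since $\int h\le1$, the number $n$ of dense intervals is at most $1+2/\rho\le A^{-C}$.

Let $G_k'$ be the part of $G_k$ outside the dense intervals of length $2^{-k}$. Splitting at $|t-s|=\rho^{-1/2}2^{-k}$, we find
\[
\int_{G_k'}|t-s|^{-\gamma}ds\lesssim2^{-k/m}(\rho^{1/(2m)}+\rho^{\gamma/2})\lesssim2^{-k/m}\rho^c.
\]
Apply Schur's test and take the geometric mean with \eqref{e:HLS}. This gives
\[
2^{(k+l)/(2m)}\mathcal K(G_k',G_l')\lesssim\rho^{c/2}2^{-c|k-l|/2}.
\]
The sets $G_k'$ are disjoint. By \eqref{e:TT} with $q=m$, the part of $w$ over $\bigcup G_k'$ contributes $O(\rho^{c/2})=O(A)$ to $\|\Gamma_w\|$.

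For a dense $I$ of length $2^{-k}$, let
\[
w_I=w\,1_{G_k\cap I}(t)\,1_{\{w\le H_0/|I|\}},\qquad H_0=(A\rho)^{-d-1}.
\]
After rescaling to $I$, the part of $w1_{G_k\cap I}$ omitted here has $L^\infty_tL^q_y$ norm at most $H_0^{-1/(d+1)}=A\rho$, where $q=m-\frac12$. For this $q$ the singularity in \eqref{e:TT} is integrable. So all the omitted parts together contribute $O(nA\rho)=O(A)$. Hence
\begin{equation}\label{e:dense}
\Gamma_w\le CA+\sum_{I\text{ dense}}\Gamma_{w_I},\qquad w_I\le A^{-C}|I|^{-1},\qquad\|w_I(t)\|_{L^m}^m\le|I|^{-1},
\end{equation}
and the $w_I$ have disjoint supports.

\subsection{Sparse clusters}
For intervals $I,J$, let $|IJ|$ be the length of their convex hull, and put
\[
\fd(I,J)=\frac{|IJ|^2}{|I||J|}.
\]
We have $|IJ|\le|II'|+|I'J|-|I'|\le|II'||I'J|/|I'|$. Therefore $\fd(I,J)\le\fd(I,I')\fd(I',J)$. Furthermore,
\begin{equation}\label{e:far}
(|I||J|)^{-1/(2m)}\mathcal K(I,J)\lesssim\fd(I,J)^{-c}.
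\end{equation}
This follows from \eqref{e:HLS} if $|IJ|\le4\max(|I|,|J|)$, and from the pointwise bound on the kernel otherwise.

Choose $\ell=\ell(d,\eps)$ with $n^{1/\ell}\le A^{-\eps}$. Put $\Delta_i=A^{-C_1^i}$, where $C_1=C_1(d)$ is large and fixed below. For dense $I$, let $\mathcal N_i(I)$ be the set of dense $J$ with $\fd(I,J)\le\Delta_i$. The \emph{type} of $I$ is the least $i\ge1$ with $\#\mathcal N_i(I)\le n^{i/\ell}$. It is at most $\ell$, so we may treat each type separately.

Fix a type $i$ and write $\Delta=\Delta_{i-1}$. Choose a maximal family of intervals $I_\alpha$ of this type with mutual distances $\fd>\Delta^2$. The sets $\mathcal N_{i-1}(I_\alpha)$ are disjoint, and each has at least $n^{(i-1)/\ell}$ elements. Consequently, for every $\alpha$,
\begin{equation}\label{e:neighbors}
\#\{\alpha':\fd(I_\alpha,I_{\alpha'})\le\Delta^{C_1-1}\}\le n^{1/\ell}\le A^{-\eps}.
\end{equation}

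Assign each interval $I$ of type $i$ to some $\alpha$ with $\fd(I,I_\alpha)\le\Delta^2$. Let $w_\alpha$ be the sum of the $w_I$ assigned to $\alpha$, and let $\hat I_\alpha$ be the convex hull of these intervals. Each of them has length at least $|\hat I_\alpha|/(2\Delta^4)$. Thus $w_\alpha\le\Delta^C/|\hat I_\alpha|$.

Rescale to $\hat I_\alpha$ and apply Proposition \ref{p:bounded} with $H=\Delta^C$. Since $\Delta\le\Delta_\ell$, we may choose the small exponent there, in terms of $d$ and $\eps$, so that the loss is at most $A^{-\eps}$. This determines $\eta$. We obtain a packet operator $R_\alpha$ with
\[
Y_\alpha:=\Gamma_{w_\alpha}-R_\alpha\le CA^{1-\eps},\qquad
\text{mass of }R_\alpha\lesssim A^{-d-1-\eps}\|w_\alpha\|_{L^m}^{d+2}.
\]
Its packets have $[t,t+\lambda^2]\subset\hat I_\alpha$ and $\lambda^2\gtrsim\Delta^{-C}|\hat I_\alpha|$. The masses add up to $O(A^{-d-1-\eps})$. It remains to bound $\sum Y_\alpha$ from above.

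\subsection{Almost orthogonality}
For a unit scale packet, Cauchy--Schwarz and \eqref{e:moments} give
\[
|\langle f,\varphi_z\rangle|^2=\Bigl|\int_0^1\langle u(t),U(t)\varphi_z\rangle\,dt\Bigr|^2\lesssim\int_0^1\!\!\int\langle y-x^t\rangle^{-2}|u|^2\,dy\,dt,
\]
and $\langle y\rangle^{-2}\in L^m$. Rescale this bound and integrate it over the packets of $R_\alpha$. Together with \eqref{e:dense}, it produces a weight $\bar w_\alpha$, supported over $\hat I_\alpha$, with
\[
\pm Y_\alpha\le\Gamma_{\bar w_\alpha},\qquad\|\bar w_\alpha(t)\|_{L^m}\lesssim\Delta^C|\hat I_\alpha|^{-1/m}.
\]
Hence $Y_\alpha=\cU_{\bar w_\alpha}^*Z_\alpha\cU_{\bar w_\alpha}$ with $\|Z_\alpha\|\le1$. By \eqref{e:TT} and \eqref{e:far}, and since $\fd(I_\alpha,\hat I_\alpha)\le2\Delta^2$,
\[
\|Y_\alpha Y_{\alpha'}\|\lesssim\Delta^C\fd(I_\alpha,I_{\alpha'})^{-c}.
\]
The exponent $C$ does not depend on $C_1$. We may therefore fix $C_1$ so that the right side is $O((A/n)^2)$ whenever $\fd(I_\alpha,I_{\alpha'})>\Delta^{C_1-1}$.

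The positive parts satisfy $\|Y_\alpha^+\|\lesssim A^{1-\eps}$ and $\|Y_\alpha^+Y_{\alpha'}^+\|\le\|Y_\alpha Y_{\alpha'}\|$. The Cotlar--Stein lemma and \eqref{e:neighbors} now give
\[
\Bigl\|\sum_\alpha Y_\alpha^+\Bigr\|\le\sup_\alpha\sum_{\alpha'}\|Y_\alpha^+Y_{\alpha'}^+\|^{1/2}\lesssim A^{1-2\eps}.
\]
Since $\sum Y_\alpha\le\sum Y_\alpha^+$, this proves Proposition \ref{p:operator} and Theorem \ref{t:main}.\qed

\section{Sharpness of the exponent}

We prove Theorem \ref{t:sharp}. Constants may now depend on the symbol. Let $h_1,\dots,h_n$ be the first $n$ Hermite functions, ordered by energy. For $g$ in their span and $|t|\le1$, the bound \eqref{e:moments} gives
\begin{equation}\label{e:hermite}
\|yU(t)g\|+\|DU(t)g\|\lesssim n^{1/(2d)}\|g\|.
\end{equation}
So half the mass of $U(t)g$ lies in a ball of volume $O(n^{1/2})$. By H\"older's inequality,
\begin{equation}\label{e:lower}
\|U(t)g\|_{L^p_y}\gtrsim n^{-\frac1{2(d+2)}}\|g\|.
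\end{equation}

Consider the vectors
\[
v(t,\lambda,z)=(\langle U(t)h_k,S_\lambda\pi(z)\psi\rangle)_{k\le n}\in\mathbf C^n,
\]
which have length at most $1$. By \eqref{e:hermite} and Sobolev embedding, $|v|\le n^{-1/2}$ if $\lambda\le n^{-C}$. The same holds if $\lambda>n^{-C}$ and $|z|\ge n^{C'}$, for a suitable $C'$.

In the remaining region, $v$ is Lipschitz in $(\lambda,z)$ with constant $n^{O(1)}$. There we also have
\[
|\partial_tv|\le\|a^w(t)S_\lambda\pi(z)\psi\|\lesssim(1+C(t))n^{O(1)},
\]
with $C(t)$ integrable. The set of all these vectors therefore has an $n^{-1/2}$-net of cardinality $n^{O(1)}$.

By Hoeffding's inequality and a union bound, some choice of signs in $f=\sum\pm h_k$ gives $\|u\|_X\lesssim\sqrt{\log n}$. Since $\|f\|=\sqrt n$, the estimates \eqref{e:main} and \eqref{e:lower} imply
\[
n^{-\frac1{2(d+2)}}\lesssim(n^{-1}\log n)^{\theta/2}.
\]
Letting $n\to\infty$ forces $\theta\le\frac1{d+2}$.\qed

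\section{The endpoint in one dimension}

We prove Theorem \ref{t:1d}, using an interaction virial identity of the kind in \cite{PV} in place of decoupling. Mollifying $V$ in $x$ changes it by a uniformly small amount. By approximation we may thus assume that $u(t)$ is Schwartz, provided our constants depend only on $\|\partial_x^2V\|_{L^\infty}$.

\subsection{A pointwise bound}
Let $\chi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Fix $(t,y)$ and put $G(s)=\chi(D-s)u(t,y)$. Then $G(-\infty)=0$ and $G(\infty)=u(t,y)$.

The multiplier $\chi(\xi-s)-\chi(\xi-s')$ is a sum of bump functions adapted to intervals of length $2^j$, with $1\le2^j\lesssim1+|s-s'|$ and $O(1)$ bumps for each $j$. By \eqref{e:window},
\[
|G(s)-G(s')|\lesssim\|u\|_X(1+|s-s'|)^{1/2}.
\]
Suppose $\alpha=|u(t,y)|\ge C\|u\|_X$ with $C$ large, and choose $s_0$ with $|G(s_0)|=\alpha/2$. Define
\[
u_{<s}=\chi(D-s+3)u,\qquad u_{>s}=(1-\chi(D-s-3))u.
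\]
Both have modulus at least $\alpha/4$ at $(t,y)$ for all $s$ in an interval around $s_0$ of length $\gtrsim\alpha^2/\|u\|_X^2$. Thus, at every point,
\[
|u|^6\lesssim\|u\|_X^4|u|^2+\|u\|_X^2\int|u_{<s}u_{>s}|^2ds.
\]
Since $\|u\|_X\le\|f\|$, it suffices to prove
\begin{equation}\label{e:bil}
\int_{-1}^1\iint|u_{<s}u_{>s}|^2\,ds\,dy\,dt\lesssim\|f\|^4.
\end{equation}

\subsection{Reduction to local smoothing}
Let $\Psi(t,y,r)=u(t,y+r)u(t,y-r)$, and let $(k,\zeta)$ be dual to $(y,r)$. Take smooth dyadic projections $P_N^+$ in $\zeta$, for $N=1,2,4,\dots$, whose symbols are supported in $[N/2,2N]$ and sum to $1$ on $[1,\infty)$. Put $\Psi_N=P_N^+\Psi$. We claim that for each $t$,
\begin{equation}\label{e:reduce}
\iint|u_{<s}u_{>s}|^2ds\,dy\lesssim\sum_NN^2\iint\langle Nr\rangle^{-2}|\Psi_N|^2dr\,dy.
\end{equation}

Take the Fourier transform in $y$ and fix $k$. The transform of $u_{<s}u_{>s}$ is a constant times $\int\mathfrak m(\zeta)\hat\Psi(k,\zeta)\,d\zeta$. Here $\mathfrak m$ has bounded derivative, vanishes for $\zeta\le|k-2s|+4$, and equals $1$ for $\zeta\ge|k-2s|+8$. Let $F(\zeta)=\int_\zeta^\infty\hat\Psi(k,\cdot)$. Integrating by parts, we bound the $L^2(ds)$ norm of the transform by a multiple of $\|F\|_{L^2(4,\infty)}$.

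Define $F_N$ from $\Psi_N$ in the same way. Still at frequency $k$, put $e_N^2=N^2\int\langle Nr\rangle^{-2}|\Psi_N|^2dr$. Up to a constant,
\[
F_N(\zeta)-F_N(\zeta')=\int\Psi_N(r)\,\frac{e^{-i\zeta r}-e^{-i\zeta'r}}r\,dr.
\]
Use Cauchy--Schwarz for $|r|\le1/N$ and Plancherel for $|r|>1/N$. Then average over $\zeta'\in[2N,3N]$, where $F_N$ vanishes. This gives $\|F_N\|_{L^2(0,2N)}\lesssim e_N$. Since $F_N$ is constant on $[0,N/2]$, we deduce for dyadic $N'\ge1$ that
\[
\|F\|_{L^2(N',2N')}\lesssim\sum_{N\ge N'}(N'/N)^{1/2}e_N.
\]
Square, sum in $N'$, and integrate in $k$ to obtain \eqref{e:reduce}.

\subsection{The virial identity}
We have $i\partial_t\Psi=\mathcal H\Psi$, where
\[
\mathcal H=-\tfrac14(\partial_y^2+\partial_r^2)+\mathcal V,\qquad\mathcal V=V(t,y+r)+V(t,y-r).
\]
Note that $|\partial_r\mathcal V|\lesssim|r|$ and $|\partial_r^2\mathcal V|\lesssim1$.

Choose real functions $\vartheta$ and $g$ with Fourier support in $[-\frac18,\frac18]$, such that $\vartheta$ is Schwartz, $\vartheta\ge1$ on $[-1,1]$, and $g\sim\langle r\rangle^{-1}$. Put
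\[
\Theta_N=\vartheta(r/N)\Psi_N,\qquad\mathcal F_N=(i\partial_t-\mathcal H)\Theta_N=[\vartheta(r/N)P_N^+,\mathcal H]\Psi.
\]
The commutator with $\partial_r^2$ contributes $O(\|\Psi_N\|)$ to $\|\mathcal F_N\|$. Taylor expansion of $\mathcal V$ in the kernel gives
\[
[P_N^+,\mathcal V]=N^{-1}(\partial_r\mathcal V)\tilde P_N+O_{L^2\to L^2}(N^{-2}),
\]
where $\tilde P_N$ is a bounded multiplier supported in $[N/2,2N]$. Since $N^{-1}\vartheta(r/N)\partial_r\mathcal V$ is bounded, we conclude that for each $t$,
\[
\sum_N(\|\Theta_N\|^2+\|\mathcal F_N\|^2)\lesssim\|f\|^4.
\]

Let $\phi_N(r)=\int_{-\infty}^{Nr}g^2$, which is bounded uniformly in $N$. Then
\[
\frac d{dt}\iint\phi_N|\Theta_N|^2=\frac N2\iint\operatorname{Im}\bigl(\overline{g(Nr)\Theta_N}\,\partial_r(g(Nr)\Theta_N)\bigr)+O(\|\Theta_N\|\|\mathcal F_N\|).
\]
The function $g(Nr)\Theta_N$ has frequencies $\zeta\ge N/4$. So the first term on the right is at least $\frac18N^2\|g(Nr)\Theta_N\|^2$.

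Integrate in $t$ and sum in $N$. This bounds the time integral of the right side of \eqref{e:reduce}, restricted to $|r|\le N$, by $C\|f\|^4$. On $|r|>N$ the weight $N^2\langle Nr\rangle^{-2}$ is at most $N^{-2}$, so conservation of mass suffices. This proves \eqref{e:bil} and Theorem \ref{t:1d}.\qed

\section{Remarks on the examples}\label{s:examples}

We verify \eqref{e:H} for the symbols listed in the introduction. In case (a), $\delta_h^2b$ is a function of $x$ bounded by $C(|h_x|^2+|h_x||h_\xi|)$. This is at most $\kappa|h|^2+C_\kappa|h_x|^2$ for any $\kappa>0$. In case (b), the Calder\'on--Vaillancourt theorem bounds the additional term by $C\min(|h|,|h|^2)\le C|h|^\sigma$.

In case (c), write $b=b'+b''$, where $b'$ is the convolution of $b$ in $\xi$ with an even, nonnegative mollifier of width $\Lambda$. The symbol $b''$ is bounded together with all its derivatives, so it is covered by (b).

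Each entry $q$ of $b'_{\xi\xi}$ satisfies $|q|\le\kappa_1$ and $|\partial_x^\alpha\partial_\xi^{\alpha'}q|\lesssim\Lambda^{-|\alpha'|}$. The symbol $q(\Lambda^{-1/2}x,\Lambda^{1/2}\xi)$ has a unitarily equivalent quantization, and its derivatives of positive order are $O(\Lambda^{-1/2})$. Hence $\|q^w\|\le C_d\kappa_1$ for large $\Lambda$. Taylor's formula now gives
\[
\|(\delta_h^2b')^w\|\le C_d\kappa_1|h_\xi|^2+C|h_x||h|,
\]
which implies \eqref{e:H} with $\kappa$ a dimensional multiple of $\kappa_1$.

\end{document}
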